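\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\cells}{\mathcal{C}}
\newcommand{\tests}{\mathcal{T}}

\begin{document}

\title{Optimal Private Geometric Range Counting over Large Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{geometric range counting}, a database holds at most $n$ records from a public universe $P\subset\R^d$ of $N$ points, and a query asks how many records lie in a range from a fixed family $\range$. The \emph{worst-case error} of a mechanism is its largest additive error over all ranges.

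We study $(\eps,\delta)$-differentially private range counting when $N$ is arbitrarily larger than $n$. For every semialgebraic family we achieve worst-case error
\[
\frac{\disc(\lceil\eps n\rceil)+\log^* N}{\eps}\cdot\polylog(n/\delta),
\]
where $\disc(s)$ is the largest discrepancy of $s$ points with respect to $\range$. The first term is necessary for every family, and the second for every family that can express thresholds. For halfspaces the optimal error is therefore $((\eps n)^{1/2-1/(2d)}+\log^*N)/\eps$, up to polylogarithmic factors that do not involve $N$. This resolves, for geometric ranges, the large universe problem of Muthukrishnan and Nikolov.

The main step is a private rounding theorem. One can privately compute a map from $P$ onto $n^{O(1)}$ points that moves only $\eps^{-1}\log^*N\cdot\polylog(n/\delta)$ records into or out of any range. In fixed dimension, the precision of the data thus costs a single additive $\log^*$ term. The same additive bound follows for empirical risk minimization and for the Tukey median.
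\end{abstract}

\section{Introduction}

A \emph{geometric range counting} problem has two public ingredients: a universe $P$ of $N$ points in $\R^d$, and a family $\range$ of ranges, such as halfspaces, balls, simplices or boxes. The private input is a database of at most $n$ records, each a point of $P$. We describe it by its histogram $x\in\mathbb{Z}_{\ge0}^P$, so that the answer for a range $R$ is $x(R)=\sum_{p\in R\cap P}x_p$. A mechanism publishes an estimate $a_R$ for every range, and its \emph{worst-case error} is $\sup_{R\in\range}|a_R-x(R)|$. We ask how small this error can be under $(\eps,\delta)$-differential privacy.

When $N$ is comparable to $n$, the answer comes from discrepancy theory. Muthukrishnan and Nikolov~\cite{MN12} showed that discrepancy bounds the error from below, and that the resulting rate $n^{1/2-1/(2d)}$ is attained for halfspaces. Geometric data are rarely in this regime, since points with $b$-bit coordinates come from a universe of size $2^{bd}$. Finding the optimal error for large universes was left open in~\cite{MN12}.

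The standard mechanisms for large universes multiply the error by a power of $\log N$, so their guarantees become vacuous once $b$ is a large enough power of $n$. On the line, by contrast, the right dependence is the iterated logarithm $\log^*N$~\cite{BNSV15,CLNSS23}. We show that in any fixed dimension these two obstacles, discrepancy and the one-dimensional $\log^*N$, are the only ones, and that their costs add. The results hold for every \emph{semialgebraic} family, that is, every family described by a bounded number of polynomial inequalities of bounded degree.

\medskip\noindent
$\bullet$ \emph{(Optimal range counting)} Let $\disc(s)$ be the largest discrepancy of at most $s$ points with respect to $\range$. We give a mechanism with worst-case error
\begin{equation}\label{eq:main}
\frac{\disc(\lceil\eps n\rceil)+\log^*N}{\eps}\cdot\polylog(n/\delta)
\end{equation}
for every universe of size $N$ (Theorem~\ref{thm:main}). Known arguments give a matching lower bound, up to the polylogarithmic factor and the trivial bound $n$, whenever $\range$ can express thresholds (Theorem~\ref{thm:lb}). For constant $\eps$, the optimal error is thus $n^{1/2-1/(2d)}+\log^*N$ for halfspaces, balls and simplices, up to $\polylog(n/\delta)$ factors. The rate of~\cite{MN12} persists until $N$ is a tower of exponentials of height polynomial in $n$. \hfill$\blacksquare$

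\medskip\noindent
$\bullet$ \emph{(Private rounding)} Our main contribution is a private algorithm that outputs a map $\rho:P\to P$ with an image of size $n^{O(1)}$. With high probability, for every range $R$, at most
\[
K=\frac{\log^*N}{\eps}\cdot\polylog(n/\delta)
\]
records $p$ are separated from $\rho(p)$ by $R$ (Corollary~\ref{cor:round}). Any task that depends on the data through range counts can therefore be moved to a universe of polynomial size at additive cost $K$.

The natural attempt is to partition space privately into cells that each hold a few records. This fails, because a hyperplane can cross about $n^{1-1/d}$ of the cells of such a partition, far more than the discrepancy. We use many more cells than there are records, and never examine a cell on its own. The cells are carved out by \emph{tests}, each computed privately from the many records that are still ambiguous for a randomly drawn range. A cell that is not crossed by many random tests is unlikely to be crossed by the test of another random range. Hence each record needs to take part in only polylogarithmically many tests, and this keeps its privacy loss small. \hfill$\blacksquare$

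\medskip
The hidden constants, including those in exponents, depend on $\range$ and hence on $d$. We make no claim about running time.

Section~\ref{sect:prior} discusses earlier work and Section~\ref{sect:defn} collects the tools we cite. Section~\ref{sect:lb} gives the lower bounds. Section~\ref{sect:cut} proves the rounding theorem, and Section~\ref{sect:small} treats the rounded instance and completes the proof of~\eqref{eq:main}. Section~\ref{sect:ext} contains further consequences.

\section{Prior Work}\label{sect:prior}

Blum, Ligett and Roth~\cite{BLR08} gave the first mechanism for small databases over large universes, and private multiplicative weights~\cite{HR10} achieves error $\sqrt n\,\polylog N$. Nikolov, Talwar and Zhang~\cite{NTZ13} matched the discrepancy lower bound for every workload, for \emph{average} error and up to factors polylogarithmic in the universe size and the number of queries. For worst-case error, the median mechanism can be combined with discrepancy bounds to go below $\sqrt n$~\cite{MN12,NTU26}. These bounds remain polynomially larger than the discrepancy, and they carry powers of $\log N$. Since the works above contain no worst-case bound at the discrepancy level even for $N=n^{O(1)}$, we derive one in Section~\ref{sect:small}. It combines boosting for queries~\cite{DRV10}, the synopsis generator of~\cite{DNRRV09}, and the online factorization of Nikolov, Tang and Ullman~\cite{NTU26}.

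\vspace{3pt}
\noindent\textbf{Log-star bounds.} Beimel, Nissim and Stemmer~\cite{BNS13} showed that thresholds can be released with a $2^{O(\log^*N)}$ dependence on the universe. Bun, Nissim, Stemmer and Vadhan~\cite{BNSV15} proved an $\Omega(\log^*N)$ lower bound, which Cohen, Lyu, Nelson, Sarl\'os and Stemmer~\cite{CLNSS23} nearly matched. In higher dimension, a line of work finds a single center point or halfspace one coordinate at a time~\cite{BMNS19,KMST20,NTY25,KT26}, with polynomial dependence on $d$. Nissim, Tsfadia and Yan~\cite{NTY25} reached a nearly linear dependence on $\log^*N$ by splitting the data into random groups and aggregating with an interior point algorithm. Lemma~\ref{lm:net} below adapts their method. Such splitting only gives accuracy proportional to the size of the input, and the work of Section~\ref{sect:cut} is to pass from that to a polylogarithmic number of records.

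\vspace{3pt}
\noindent\textbf{Charging individual records.} Making a record pay only for the outputs in which it takes part goes back to the private set cover algorithm of Gupta et al.~\cite{GLMRT10}. Kaplan, Mansour and Stemmer~\cite{KMS21} retire records that have paid too often. We use both ideas, in a Poisson form whose privacy we prove directly.

\vspace{3pt}
\noindent\textbf{Geometric range counting.} That the cells defined by a random sample are rarely crossed by a new object is the principle behind cuttings, due to Clarkson~\cite{Cla87} and Haussler and Welzl~\cite{HW87}. Repeatedly concentrating on the ranges that are still handled badly is in the spirit of the reweighting method of Chazelle and Welzl~\cite{CW89}.

\section{Preliminaries}\label{sect:defn}

Throughout, $n\ge2$, $\eps\in(0,1]$ and $\beta,\delta\in(0,1/2)$, where $\beta$ is a failure probability. We put
\[
L=\log_2\frac{n}{\beta\delta},
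\]
and take $\log^*N$ to be at least $1$. A database is a vector $x\in\mathbb{Z}_{\ge0}^P$ of size $|x|=\sum_px_p\le n$. We write $x|_S$ for the database that keeps only the records in $S$.

\subsection{Range Counting}

A \emph{semialgebraic family} in $\R^d$ consists of the sets $F_u=\{p:(p,u)\in\Gamma\}$, $u\in\R^{d'}$, for a fixed semialgebraic set $\Gamma\subseteq\R^{d+d'}$. Its \emph{dual} family consists of the sets $p^*=\{u:p\in F_u\}$, $p\in\R^d$. By the Tarski--Seidenberg theorem, a family defined from semialgebraic families by a fixed first-order formula is again semialgebraic. We fix a semialgebraic family $\range$ with at least one nonempty member. All implied constants may depend on $\range$, and on nothing else.

A set $F$ \emph{crosses} a set $C$ if $C$ meets both $F$ and its complement.

\begin{fact}[see \cite{Mat02}]\label{f:traces}
A semialgebraic family has $(s+2)^{O(1)}$ distinct traces on any $s$ points. Dually, any $s$ of its members divide space into $(s+2)^{O(1)}$ classes according to membership. Each member of a semialgebraic family in $\R$ is a union of $O(1)$ intervals, possibly degenerate.
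\end{fact}

\begin{fact}[\cite{CEGS91}; see also \cite{CGS20}]\label{f:cells}
For every semialgebraic family $\mathcal F$ there is a semialgebraic family $\mathcal F^\#$ in the same space with the following property. Given any $s$ members of $\mathcal F$, the space can be covered by $(s+2)^{O(1)}$ members of $\mathcal F^\#$, none of which is crossed by any of the $s$ given sets.
\end{fact}

We call such a cover a \emph{decomposition} for the given sets, and choose it by a fixed rule.

\begin{fact}[\cite{HW87,BEHW89}; see \cite{Mat02}]\label{f:vc}
\begin{enumerate}
\item Suppose a set system has at most $\pi$ traces on any $2k$ elements, and let $\Lambda\ge8$. Draw $k$ independent samples from a finitely supported distribution. The probability that some set of measure greater than $\Lambda/k$ contains no sample is at most $2\pi\,2^{-\Lambda/2}$.
\item For every semialgebraic family $\mathcal F$ and $\gamma>0$ there is an integer $g$ such that every finitely supported distribution $\mu$ has a \emph{$\gamma$-approximation} of length $g$. This is a $g$-tuple of points of its support whose uniform distribution is within $\gamma$ of $\mu$ on every member of $\mathcal F$.
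\end{enumerate}
\end{fact}

\subsection{Differential Privacy}

For distributions $\mu,\mu'$, write $\mu\preceq_{\eps,\delta}\mu'$ if $\mu(S)\le e^\eps\mu'(S)+\delta$ for all events $S$.

\begin{definition}
A mechanism is \emph{$(\eps,\delta)$-differentially private} if its output distributions on any two databases with $\|x-x'\|_1=1$ are related by $\preceq_{\eps,\delta}$.
\end{definition}

We use three standard facts~\cite{DR14}.
\begin{itemize}
\item \emph{Group privacy.} On inputs at distance $h$, the guarantee becomes $(h\eps,he^{h\eps}\delta)$.
\item \emph{The exponential mechanism.} Among $m$ candidates with scores of sensitivity $1$, one can select $(\eps,0)$-privately a candidate that is within $O(\log(m/\beta)/\eps)$ of the best with probability $1-\beta$.
\item \emph{The Gaussian mechanism.} If the columns of a matrix $V$ have Euclidean norm at most $1$, then $Vx$ plus independent Gaussian noise of standard deviation $O(\sqrt{\log(1/\delta)}/\eps)$ is $(\eps,\delta)$-private.
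\end{itemize}
We need composition in the following form.

\begin{lemma}\label{lm:comp}
Let an algorithm produce outputs $o_1,\dots,o_m$ in sequence, fix two inputs $x,x'$, and call some histories good. Suppose that after each good history $(o_1,\dots,o_{i-1})$, the law of $o_i$ on $x$ is $\preceq_{\eps_i,\delta_i}$ its law on $x'$. Suppose also that on input $x$, all histories are good with probability at least $1-\eta$. Then the law of the whole output on $x$ is $\preceq_{\sum\eps_i,\ \eta+\sum\delta_i}$ its law on $x'$.
\end{lemma}
\begin{proof}
After a good history, discard the part of the law of $o_i$ on $x$ that exceeds $e^{\eps_i}$ times its law on $x'$. This part has mass at most $\delta_i$. After any other history, discard everything. The total discarded mass is at most $\eta+\sum\delta_i$, and what remains is at most $e^{\sum\eps_i}$ times the law on $x'$.
\end{proof}

An \emph{interior point} of a list of elements of an ordered set $\Omega$ is an element between the minimum and the maximum of the list, inclusive. In the next lemma, privacy refers to replacing one entry.

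\begin{lemma}\label{lm:ip}
\begin{enumerate}
\item \textup{(\cite{CLNSS23})} There is an $(\eps,\delta)$-private algorithm that finds an interior point of a multiset of $t$ elements with probability $1-\beta$, whenever $t$ exceeds a threshold of order $\eps^{-1}\log^*|\Omega|\cdot\log^2(\log^*|\Omega|/(\beta\delta))$.
\item \textup{(\cite{BNSV15})} A $(1/5,1/(50t^2))$-private algorithm that finds an interior point of $t$ elements with probability $3/4$ requires $t=\Omega(\log^*|\Omega|)$.
\end{enumerate}
\end{lemma}

\subsection{Discrepancy}

\begin{definition}
The \emph{discrepancy function} of $\range$ is
\[
\disc(s)=\max_{S\subset\R^d,\ |S|\le s}\ \min_{\chi:S\to\{\pm1\}}\ \max_{R\in\range}\Big|\sum_{p\in S\cap R}\chi(p)\Big|.
\]
\end{definition}

We have $\disc(s)\ge1$ for $s\ge1$. Coloring the parts of a set separately shows that $\disc(as)\le a\disc(s)$ for integers $a\ge1$. For $d\ge2$, halfspaces have $\disc(s)=\Theta(s^{1/2-1/(2d)})$~\cite{Ale90,Mat95}, and every semialgebraic family in $\R^d$ has $\disc(s)=O(s^{1/2-1/(2d)}\sqrt{\log s})$~\cite{MWW93}.

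The norm $\gamma_2(A)$ is the least $\gamma$ for which $A=WV$, where the rows of $W$ have Euclidean norm at most $\gamma$ and the columns of $V$ have norm at most $1$.

\begin{fact}[\cite{LSV86,MNT20}]\label{f:gamma}
If $A$ is the incidence matrix of $k$ ranges on any finite point set, then $\gamma_2(A)=O(\disc(k)\log(2k))$.
\end{fact}

Indeed, by~\cite{MNT20} some $j\times j$ submatrix $B$ satisfies $\gamma_2(A)=O(\log(2k))\,|\det B|^{1/j}$. By~\cite{LSV86}, $|\det B|^{1/j}$ is at most twice the hereditary discrepancy of $B$, hence at most $2\disc(k)$.

\begin{lemma}[Online factorization, \cite{NTU26}]\label{lm:online}
There is an algorithm that receives the rows $q_1,q_2,\dots$ of any $0$-$1$ matrix $A$ with $v$ columns one at a time, and maintains a matrix $V_t$ whose columns have norm at most $1$. On receiving $q_t$, it appends rows to $V_{t-1}$ to form $V_t$. It then outputs a row vector $\ell_t$ with $q_t=\ell_tV_t$ and $\|\ell_t\|_2=O(\gamma_2(A)\log^4(2v))$.
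\end{lemma}

This is the row arrival theorem of~\cite{NTU26}, simplified using $\gamma_2(A)\le\sqrt v$. Zero rows are skipped.

\section{Lower Bounds from Discrepancy and Thresholds}\label{sect:lb}

Both terms of~\eqref{eq:main} are forced by known arguments, which we rescale here to our parameters. Say that $\range$ \emph{expresses thresholds} if for every $N$ there are points $p_1,\dots,p_N$ and ranges $R_1,\dots,R_N$ with $p_i\in R_j$ exactly when $i\le j$. Halfspaces, balls, simplices and boxes all have this property.

\begin{theorem}\label{thm:lb}
Let $\eps\le1/10$, $1/\eps\le n\le N$ and $\delta\le\eps/(20n^2)$. Suppose every universe of size $N$ admits an $(\eps,\delta)$-private mechanism whose worst-case error is at most $E$ with probability $9/10$. Then
\[
E=\Omega\Big(\frac{\disc(\lceil\eps n\rceil)}{\eps\log n}\Big).
\]
If $\range$ expresses thresholds, then also $E=\Omega(\min\{n,\eps^{-1}\log^*N\})$.
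\end{theorem}
\begin{proof}
Let $h=\lfloor1/(10\eps)\rfloor$. The first bound is the reconstruction argument of~\cite{MN12}. Take a nonempty set $S$ of at most $\lceil\eps n\rceil$ points. Run the mechanism on $hz$, for $z\in\{0,1\}^S$, and divide its answers by $h$. The result is $(1,1/10)$-private in $z$ and has error at most $E/h$. For uniform $z$, any guess of a bit of $z$ is then wrong with probability at least $0.9/(1+e)>0.24$.

Suppose every $\chi\in\{0,\pm1\}^S$ with more than $|S|/10$ nonzero entries had discrepancy above $2E/h$. Then any $z'$ consistent with accurate answers would be within Hamming distance $|S|/10$ of $z$. The expected fraction of wrong bits would be at most $0.19$, a contradiction. So every such $S$ has a partial coloring of a tenth of its points with discrepancy at most $2E/h$. Iterating on the uncolored points gives $\disc(\lceil\eps n\rceil)=O((E/h)\log n)$. Taking $|S|=1$ also gives $E\ge h/2$.

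For the second bound, take a list of $t\le n/h$ of the points $p_i$ and repeat each entry $h$ times. If $E<ht/2$, the first $j$ whose estimate for $R_j$ is at least $ht/2$ is an interior point. By group privacy this procedure is $(1/5,\delta/(4\eps))$-private under replacement of an entry, and $\delta/(4\eps)\le1/(50t^2)$. Lemma~\ref{lm:ip} rules this out when $t\le c\log^*N$, for a constant $c>0$. Choosing the largest allowed $t$, or using $E\ge h/2$ if there is none, proves the claim.
\end{proof}

\section{Algorithm for Shrinking the Universe}\label{sect:cut}

In this section we prove the rounding theorem, in the stronger form of a private cutting.

\begin{definition}
Let $\cells$ be a finite collection of subsets of $\R^d$. The \emph{zone} of a range $R$ is
\[
U_\cells(R)=P\setminus\bigcup\{C\in\cells: R\text{ does not cross }C\}.
\]
\end{definition}

Zones can only shrink when sets are added to $\cells$.

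\begin{theorem}[\textbf{Private cutting}]\label{thm:cut}
There is an $(\eps,\delta)$-private algorithm that outputs a collection $\cells$ of $n^{O(1)}$ sets from a fixed semialgebraic family such that, with probability at least $1-\beta$,
\[
x(U_\cells(R))\le K=\frac{\log^*N}{\eps}\,L^{O(1)}\qquad\text{for all }R\in\range.
\]
\end{theorem}

\begin{cor}[\textbf{Private rounding}]\label{cor:round}
There is an $(\eps,\delta)$-private algorithm that outputs a map $\rho:P\to P$ with $|\rho(P)|\le n^{O(1)}$ such that, with probability at least $1-\beta$, every $R\in\range$ separates at most $K$ records $p$ from their images $\rho(p)$.
\end{cor}
\begin{proof}
Call two points equivalent if they belong to the same members of $\cells$. Let $\rho$ send each point of $P$ to a fixed representative of its class. By Fact~\ref{f:traces} there are $n^{O(1)}$ classes. If $p\notin U_\cells(R)$, then $p$ and $\rho(p)$ lie in a common set that $R$ does not cross.
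\end{proof}

We first build a subroutine whose error is a small fraction of the size of its input, and then amplify it.

\subsection{Private Tests}

\begin{lemma}\label{lm:common}
Let $\Omega$ be a finite ordered set and $a=O(1)$. Let $t$ be a multiple of $4$ that exceeds a large enough constant times the threshold in Lemma~\ref{lm:ip}(1). There is an algorithm that takes sets $S_1,\dots,S_t\subseteq\Omega$, each a union of at most $a$ intervals, and is $(\eps,\delta)$-private under replacement of one set. If $\bigcap_iS_i\ne\emptyset$, it outputs a point of $\bigcup_iS_i$ with probability at least $1-\beta$.
\end{lemma}
\begin{proof}
Replace each empty set by a fixed singleton. Write each set as a union of exactly $a$ nonempty intervals, allowing repetitions. Sort the $2at$ endpoints and cut the list into $8a$ consecutive blocks of size $t/4$. Compute a private interior point of each block. Select one of these $8a$ candidates with the exponential mechanism, scoring a candidate by the number of sets that contain it.

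Replacing one entry of a sorted list replaces at most one element of each block. So replacing a set replaces at most $2a$ elements of each block. Privacy follows from group privacy and composition, after dividing the parameters by a constant.

Let $v^*$ lie in all the sets. At least $t$ endpoints are $\ge v^*$, so some block consists entirely of such endpoints. Let $v\ge v^*$ be the interior point of the first such block. Fewer than $t/2$ endpoints lie in $[v^*,v)$, and a set that misses $v$ has an endpoint there. Thus $v$ has score above $t/2$. The exponential mechanism loses only $O(\log(1/\beta)/\eps)<t/2$, so the selected point has positive score.
\end{proof}

The next lemma privately constructs a weak $1/2$-net.

\begin{lemma}\label{lm:net}
Let $\mathcal W$ be a fixed semialgebraic family in $\R^d$. There are $m=O(1)$, $\kappa_0=O(\eps^{-1}L^3\log^*N)$, and an $(\eps,\delta)$-private algorithm that outputs $m$ points of $\R^d$ with the following property. If its input $y$ has $|y|\ge\kappa_0$, then with probability at least $1-\beta$, every $W\in\mathcal W$ with $y(W)>|y|/2$ contains one of the points.
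\end{lemma}
\begin{proof}
We may assume $\kappa_0\le n$, since otherwise there is nothing to prove. Let $m$ be the length of a $1/4$-approximation for $\mathcal W$, and put $D=dm$ and $\gamma=1/(8D)$. For a distribution $\mu$, let $V(\mu,c)\subseteq\R^D$ be the set of $m$-tuples of points that meet every $W\in\mathcal W$ with $\mu(W)>c$. Then $V(\mu,1/4)\ne\emptyset$. Moreover,
\begin{equation}\label{eq:shift}
V(\mu,c)\subseteq V(\mu',c+\gamma)\quad\text{whenever }\sup_{W\in\mathcal W}|\mu(W)-\mu'(W)|\le\gamma.
\end{equation}

Assign each record independently to one of $t=O(\eps^{-1}L^2\log^*N)$ groups, uniformly at random. Replace the $i$th group by a $\gamma/2$-approximation $G_i\in P^g$ of its empirical distribution, where $g=O(1)$. An empty group gets a fixed tuple. Let $\mu_G$ be the uniform distribution on a tuple $G$, and let $\mu=y/|y|$. The family $\mathcal W$ has $n^{O(1)}$ traces on the records. By the Chernoff bound, if $|y|\ge\kappa_0=O(tL)$, then with probability $1-\beta/2$ every $\mu_{G_i}$ is within $\gamma$ of $\mu$ on all of $\mathcal W$.

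We choose the $D$ coordinates of the output in turn. Let $c_h=1/4+2h\gamma$. The invariant is that the first $h$ coordinates $v_1,\dots,v_h$ extend to a member of $V(\mu,c_h)$. Given these coordinates, define for $G\in P^g$
\[
S_G=\{v\in\R:(v_1,\dots,v_h,v)\text{ extends to a member of }V(\mu_G,c_h+\gamma)\}.
\]
These sets belong to a fixed semialgebraic family, so each is a union of $O(1)$ intervals. Their endpoints, over all $G\in P^g$, cut the line into $O(N^g)$ points and open intervals. Let $\Omega$ contain one representative of each piece. The set $\Omega$ depends only on $P$ and $v_1,\dots,v_h$, and $\log^*|\Omega|=O(\log^*N)$.

Apply Lemma~\ref{lm:common} to the sets $S_{G_i}\cap\Omega$, with parameters $\eps/D$, $\delta/D$ and $\beta/(2D)$, and call the result $v_{h+1}$. By the invariant and~\eqref{eq:shift}, these sets have a common point. So $v_{h+1}$ lies in one of them, and a second use of~\eqref{eq:shift} restores the invariant. At the end $c_D=1/2$, as required.

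For privacy, give the records common to two neighboring inputs the same groups. The remaining record changes one tuple $G_i$, and hence one set in each of the $D$ calls.
\end{proof}

We now turn the net into a list of sets that can stand in for all ranges. We say that a list of sets crosses $C$ if one of its members does.

\begin{definition}
A list $\tau$ of subsets of $\R^d$ \emph{resolves a database $y$ up to $w$} if for every $R\in\range$ there is an exceptional set $G\subseteq P$, with $y(G)\le w$, for which the following holds. If $R$ crosses a set $C$ that contains a point of $P\setminus G$, then $\tau$ also crosses $C$.
\end{definition}

\begin{lemma}\label{lm:tests}
There is a semialgebraic family $\tests$ in $\R^d$ and, for each $\alpha\in(0,1/2]$, an $(\eps,\delta)$-private algorithm \textsc{Tests} that outputs a list of $\alpha^{-O(1)}$ members of $\tests$. On input $y$, with probability at least $2/3$, the list resolves $y$ up to $\alpha|y|+\kappa$, where
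\[
\kappa=\alpha^{-O(1)}\,\eps^{-1}\log^3(n/\delta)\log^*N.
\]
\end{lemma}
\begin{proof}
Write $\range=\{R_u\}$ and let $\mathcal D$ be its dual family. For $\Delta\in\mathcal D^\#$ put
\[
I_\Delta=\bigcap_{u\in\Delta}R_u,\qquad O_\Delta=\bigcup_{u\in\Delta}R_u,\qquad W_\Delta=O_\Delta\setminus I_\Delta.
\]
Let $\tests$ consist of all sets $I_\Delta$ and $O_\Delta$, and let $\mathcal W$ consist of all sets $W_\Delta$. Both are semialgebraic families. Note that $p\in W_\Delta$ exactly when $p^*$ crosses $\Delta$.

One \emph{step} on a database $y$ applies Lemma~\ref{lm:net} to $\mathcal W$, and takes a decomposition for the duals of the $m$ returned points. This covers the parameter space by at most $b_0=O(1)$ sets $\Delta$, where we take $b_0\ge2$. No $W_\Delta$ contains a returned point. So if the step succeeds, then $y(W_\Delta)\le\max\{|y|/2,\kappa_0\}$ for each of them.

Recurse on each $y|_{W_\Delta}$, to depth $h=\lceil\log_2(1/\alpha)\rceil$, and output all the sets $I_\Delta,O_\Delta$ that occur. There are at most $b_0^h=\alpha^{-O(1)}$ steps. Dividing $\eps$, $\delta$ and the failure probability $1/3$ equally among them gives privacy, and makes $\kappa_0$ at most the stated $\kappa$.

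Given $R_u$, follow a branch $\Delta_1,\dots,\Delta_h$ of the recursion with $u\in\Delta_i$ for all $i$. Let $G=P\cap\bigcap_iW_{\Delta_i}$, so that $y(G)\le\alpha|y|+\kappa$. Suppose $C$ contains a point outside some $W_{\Delta_i}$ and is not crossed by the list. Then either $C\subseteq I_{\Delta_i}\subseteq R_u$, or $C$ is disjoint from $O_{\Delta_i}\supseteq R_u$. In both cases $R_u$ does not cross $C$.
\end{proof}

\subsection{The Cutting Algorithm}

We call the members of $\tests^\#$ \emph{cells}. The procedure is Algorithm~\ref{alg:cut}, which has three nested loops.

A \emph{phase} starts with all zones holding at most $Z$ records, and halves this bound. It groups the ranges into \emph{tasks} according to their zones at the start of the phase. Running \textsc{Tests} on every zone would complete the phase, but would use each record far too often.

A \emph{round} therefore samples the unfinished tasks, and finishes most of them. The right sampling rate varies from point to point, since some points lie in many more zones than others. So a round is made of \emph{batches} whose rates double, and a point is retired for the rest of the round once a batch has used it $H$ times. By then its cell has survived enough random tests to serve most of the tasks that were never sampled.

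For a large constant $c_0$, set
\[
T=\lceil c_0L\rceil,\qquad M=2^T,\qquad H=192\,T^3,\qquad \alpha=\frac1{48T^2},\qquad \lambda=\frac{\eps}{272\,HT^3}.
\]
We run \textsc{Tests} with accuracy $\alpha$ and privacy parameters $(\lambda,1/M)$. It returns $T^{O(1)}$ sets, and its additive term is $\kappa=T^{O(1)}\eps^{-1}\log^*N$. Put
\[
K=\max\{12T^2/\lambda,\ \kappa/\alpha\}.
\]

\begin{algorithm}[t]
\caption{\textsc{Cut}$(P,x)$}\label{alg:cut}
\begin{algorithmic}[1]
\STATE Set $\cells:=\emptyset$ and $Z:=n$.
\WHILE{$Z\ge K$}
  \STATE \emph{(Phase.)} Let $B_1,B_2,\dots$ be the distinct zones $U_\cells(R)$, and $\range_j$ the set of ranges with zone $B_j$.
  \FOR{$t=1,\dots,T$}
    \STATE \emph{(Round.)} Set $U(R):=U_\cells(R)$ for all $R$, $\theta_t:=tZ/(3T)$, and $A:=P$.
    \FOR{$i=1,\dots,2T$}
      \STATE \emph{(Batch.)} For each $j$, set $r_j:=\max_{R\in\range_j}x(U(R)\cap A)$ and $f_j:=\min\{1,e^{\lambda(r_j-\theta_t)}\}$.
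      \STATE Draw independent $k_j\sim\mathrm{Poisson}(2^{i-T}f_j)$. Set $k:=\sum_jk_j$ and $k(p):=\sum_{j:\,p\in B_j}k_j$.
      \STATE If $k>8Hn$, or $k(p)>8H$ for some $p\in A$, stop and output $\cells$.
      \STATE For each $j$, make $k_j$ independent calls to \textsc{Tests}$(x|_{B_j\cap A})$.
      \STATE Add to $\cells$ one decomposition for all the sets returned by these calls.
      \STATE Set $A:=\{p\in A:k(p)<H\}$.
    \ENDFOR
  \ENDFOR
  \STATE Set $Z:=Z/2$.
\ENDWHILE
\STATE Output $\cells$.
\end{algorithmic}
\end{algorithm}

There are at most $T$ phases, hence at most $2T^3$ batches. The stopping rule allows at most $8Hn$ calls per batch, so $|\cells|\le(nT)^{O(1)}$ at all times. If $K>n$ the output is empty. Otherwise $T\le n$, so $|\cells|\le n^{O(1)}$.

The relation ``$R$ crosses $C$'' is semialgebraic. By Fact~\ref{f:traces}, the number of tasks is therefore $(nT)^{O(1)}$, and so is the number of classes into which $\cells$ divides $P$. The constants implied in these bounds do not depend on $c_0$. By choosing $c_0$ large we may thus assume that
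\begin{equation}\label{eq:M}
M\text{ exceeds any fixed power of }nT/(\beta\delta)\text{ that appears below.}
\end{equation}
In particular, there are at most $M$ tasks and at most $M$ classes.

The \emph{load} of a point $p$ in batch $i$ is
\[
\mu(p)=2^{i-T}\sum_{j:\,p\in B_j}f_j,
\]
so $k(p)$ is Poisson with mean $\mu(p)$. We use the standard bounds $\Pr[X\le\mu/2]\le e^{-\mu/8}$ and $\Pr[X\ge2\mu]\le e^{-\mu/3}$ for a Poisson variable $X$ of mean $\mu$.

\begin{theorem}[\textbf{Privacy}]\label{thm:priv}
Algorithm~\ref{alg:cut} is $(\eps,\delta)$-differentially private.
\end{theorem}
\begin{proof}
Regard each batch as having two outputs. The first is either the symbol ``stop'' or the vector $(k_j)$. The second is the results of the calls to \textsc{Tests}. The objects $\cells$, $A$, $B_j$, $\range_j$ and $U(R)$ are all functions of earlier outputs. Fix these, and let $x,x'$ differ by one record at a point $p$. If $p\notin A$, the batch behaves identically on the two inputs, so assume $p\in A$.

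For $R\in\range_j$ we have $U(R)\subseteq B_j$. So $f_j=f_j'$ when $p\notin B_j$, and otherwise $f_j$ and $f_j'$ are within a factor $e^\lambda$. Let $\mu,\mu'$ be the loads of $p$ on the two inputs. The ratio of the probabilities of a vector $(k_j)$ on $x$ and on $x'$ is
\[
e^{\mu'-\mu}\prod_{j:\,p\in B_j}(f_j/f_j')^{k_j}\le\exp\big(2\lambda\mu+\lambda k(p)\big).
\]
If $\mu\le32H$, then $k(p)\le64H$ except with probability $e^{-H}$, and the ratio is then at most $e^{128\lambda H}$. If $\mu>32H$, then $\mu'>16H$, and on both inputs the first output is ``stop'' except with probability $e^{-H}$. In either case the first output is $(128\lambda H,e^{-H})$-private.

If the batch does not stop, at most $8H$ calls have inputs that depend on $x_p$. So the second output is $(8\lambda H,8H/M)$-private. Over $2T^3$ batches, the parameters add up to $272\lambda HT^3=\eps$ and $2T^3(e^{-H}+8H/M)$. The latter is at most $\delta$ by~\eqref{eq:M}.
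\end{proof}

We turn to accuracy. Within a phase write $\Delta=Z/(6T)$, so that $\theta_t=2t\Delta$. Since $Z\ge K$,
\begin{equation}\label{eq:gap}
\lambda\Delta\ge2T\qquad\text{and}\qquad\alpha Z+\kappa\le2\alpha Z=\frac{\Delta}{4T}.
\end{equation}
For a batch, let $\nu$ be the distribution of the list obtained by choosing $j$ with probability proportional to $f_j$ and running \textsc{Tests}$(x|_{B_j\cap A})$. For the analysis, imagine that the calls are made even in a batch that stops.

\begin{lemma}\label{lm:events}
With probability at least $1-\beta$, the following hold in every batch.
\begin{enumerate}
\item For every $p\in P$: if $\mu(p)\ge2H$ then $k(p)\ge H$, and if $\mu(p)\le4H$ then $k(p)\le8H$.
\item If $r_j=0$ then $k_j=0$.
\item If $1\le k\le8Hn$, then every cell $C$ crossed by none of the $k$ returned lists satisfies $\Pr_{\tau\sim\nu}[\tau\text{ crosses }C]\le T/k$.
\end{enumerate}
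When these hold, the algorithm does not stop early, and $f_j<1$ for all $j$ in the last batch of each round.
\end{lemma}
\begin{proof}
Condition on the history before a batch. Points that were in the same class at the start of the phase lie in the same sets $B_j$. So claim~1 concerns at most $M$ Poisson variables, and fails with probability at most $2Me^{-H/4}$.

If $r_j=0$, then $f_j\le e^{-2\lambda\Delta}\le M^{-4}$ by~\eqref{eq:gap}. There are at most $M$ tasks and $2^{i-T}\le M$, so claim~2 fails with probability at most $M^{-2}$.

Given $k$, the returned lists, taken in random order, are $k$ independent samples from $\nu$. Consider the sets $\{\tau:\tau\text{ crosses }C\}$, indexed by cells $C$. By Fact~\ref{f:traces} they have $(nT)^{O(1)}$ traces on any $2k$ lists. By Fact~\ref{f:vc} with $\Lambda=T$, claim~3 fails with probability at most $(nT)^{O(1)}M^{-1/2}$. A union bound over the batches, with~\eqref{eq:M}, proves the first assertion.

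Now assume the three claims. We show that in each batch, every $p\in A$ has load at most $4H$. In the first batch of a round all loads are at most $2$. Since $A$ shrinks, the weights $f_j$ do not increase during a round, so a load at most doubles from one batch to the next. By claim~1, a point whose load reaches $2H$ leaves $A$. This proves the bound.

It follows that $k(p)\le8H$ for all $p\in A$. By claim~2, every sampled zone contains a point of $A$ that holds a record. There are at most $n$ such points, so $k\le8Hn$, and the algorithm does not stop. Finally, if $f_j=1$ in the last batch, then $r_j>0$. So $B_j$ contains a point of $A$, and this point has load at least $M>4H$, a contradiction.
\end{proof}

The next lemma is the heart of the argument. For each task it uses a list that \textsc{Tests} \emph{could} have returned, whether or not that task was sampled. Let $F_t=\sum_jf_j$ be the total weight in the first batch of round $t$.

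\begin{lemma}\label{lm:round}
Assume the claims of Lemma~\ref{lm:events}, and that $x(B_j)\le Z$ for all $j$. At the end of round $t$, all but at most $F_t/4$ tasks $j$ satisfy
\[
x(U_\cells(R))\le\theta_t+\Delta\qquad\text{for all }R\in\range_j.
\]
\end{lemma}
\begin{proof}
Let $A_i$, $f_{ij}$, $\nu_i$ and $k^{(i)}$ be the values of $A$, $f_j$, $\nu$ and $k$ used in batch $i$. Let $D_i=A_i\setminus A_{i+1}$ be the set of points that this batch retires. For $p\in D_i$, fix a cell $C(p)\ni p$ from the decomposition added in batch $i$. For a list $\tau$ put
\[
e_i(\tau)=x\big(\{p\in D_i:\tau\text{ crosses }C(p)\}\big).
\]
Let $e_{ij}$ be the expectation of $e_i(\tau)$ when $\tau$ is a fresh output of \textsc{Tests}$(x|_{B_j\cap A_i})$.

\emph{Few retired records are crossed on average.} Each point of $D_i$ lies in at least $H$ of the $k^{(i)}$ sampled zones, counted with multiplicity, and each zone holds at most $Z$ records. So $x(D_i)\le k^{(i)}Z/H$. If $k^{(i)}=0$ then $D_i$ is empty. Otherwise, claim~3 says that $\tau\sim\nu_i$ crosses each $C(p)$ with probability at most $T/k^{(i)}$. In both cases $\E_{\tau\sim\nu_i}e_i(\tau)\le ZT/H$. Since $\sum_jf_{ij}\le F_t$,
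\[
\sum_j\sum_{i=1}^{2T}f_{ij}e_{ij}\le2T\cdot F_t\cdot\frac{ZT}{H}=\frac{F_t\Delta}{16}.
\]
Hence all but at most $F_t/4$ tasks satisfy
\begin{equation}\label{eq:goodtask}
\sum_if_{ij}e_{ij}\le\Delta/4.
\end{equation}

\emph{Such a task is finished.} Fix $j$ satisfying~\eqref{eq:goodtask}, fix $R\in\range_j$, and let $U'\subseteq U(R)\subseteq B_j$ be the zone of $R$ at the end of the round. Let $i^*$ be the first batch with $f_{i^*j}<1$, which exists by Lemma~\ref{lm:events}. By the definition of the weights,
\[
x(U'\cap A_{i^*})<\theta_t.
\]

Now let $i<i^*$, so that $f_{ij}=1$. A fresh output $\tau$ of \textsc{Tests}$(x|_{B_j\cap A_i})$ resolves its input up to $\alpha Z+\kappa$ with probability at least $2/3$. By Markov's inequality, it has $e_i(\tau)\le2e_{ij}$ with probability at least $1/2$. So some list $\tau$ has both properties. Let $G$ be its exceptional set for $R$.

If $p\in U'\cap D_i$, then $R$ crosses $C(p)$. Therefore $p\in G$ or $\tau$ crosses $C(p)$. As $U'\cap D_i\subseteq B_j\cap A_i$, we obtain
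\[
x(U'\cap D_i)\le\alpha Z+\kappa+2e_{ij}.
\]
The sets $D_1,\dots,D_{i^*-1},A_{i^*}$ partition $P$. Summing, and using~\eqref{eq:gap} and~\eqref{eq:goodtask}, gives $x(U')\le\theta_t+\Delta/2+\Delta/2$.
\end{proof}

\begin{theorem}[\textbf{Utility}]\label{thm:util}
With probability at least $1-\beta$, the output of Algorithm~\ref{alg:cut} satisfies $x(U_\cells(R))\le K$ for all $R\in\range$.
\end{theorem}
\begin{proof}
Assume the claims of Lemma~\ref{lm:events}. We show by induction that every zone holds at most $Z$ records whenever the loop condition is tested. This is true for $Z=n$.

Within a phase, $\theta_{t+1}=\theta_t+2\Delta$. A task that satisfies the conclusion of Lemma~\ref{lm:round} in round $t$ thus starts round $t+1$ with weight at most $e^{-\lambda\Delta}\le1/M$. Hence $F_{t+1}\le F_t/4+1$. From $F_1\le2^T$ we get $F_T\le2^T/4^{T-1}+4/3<4$. So Lemma~\ref{lm:round} has no exceptional task in round $T$, and every zone ends the phase with at most $(2T+1)\Delta\le Z/2$ records. The loop ends with $Z<K$.
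\end{proof}

Theorems~\ref{thm:priv} and~\ref{thm:util} together prove Theorem~\ref{thm:cut}.

\section{Algorithm for the Rounded Universe}\label{sect:small}

It remains to answer queries over a universe of polynomial size.

\begin{theorem}\label{thm:small}
Let $X\subset\R^d$ have size $n^{O(1)}$. There is an $(\eps,\delta)$-private mechanism for databases on $X$ whose worst-case error is at most $\eps^{-1}\disc(\lceil\eps n\rceil)L^{O(1)}$ with probability at least $1-\beta$.
\end{theorem}

We follow the boosting scheme of Dwork, Rothblum and Vadhan~\cite{DRV10}. Each round samples about $\eps n$ queries, favoring those answered badly so far, and fits a synopsis to them. The usual cost of the sampling is the square root of the number of samples. We reduce it to the discrepancy by using earlier samples to predict later ones.

We may assume $1/\eps\le n$, since otherwise answering $0$ suffices. Let $s=\lceil\eps n\rceil$ and $D=\disc(s)$. Let $Q\subseteq\{0,1\}^X$ be the set of incidence vectors of ranges, viewed as rows, so that $|Q|\le n^{O(1)}$. The first lemma is the classical halving argument~\cite{MWW93}.

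\begin{lemma}\label{lm:synopses}
There is a set $\mathcal Y\subset\R^X$ of at most $(|X|+1)^s$ \emph{synopses} such that every database $x$ has some $y\in\mathcal Y$ with $\max_{q\in Q}|qx-qy|\le E_0=O(DL/\eps)$.
\end{lemma}
\begin{proof}
A multiset of $m$ points has a coloring of discrepancy at most $\disc(m)$, since repeated points can first be paired off with opposite colors. Let $h=\lceil\log_2(1/\eps)\rceil$ and $x_0=x$. Let $x_{i+1}$ be the smaller color class in such a coloring of $x_i$. Then $|x_i|\le2^{h-i}s$, so $|qx_i-2qx_{i+1}|\le2^{h-i}D$. Summing with weights $2^i$ gives $|qx-2^hqx_h|\le h2^hD$. Take $\mathcal Y$ to be the set of vectors $2^hz$ with $z$ a database of size at most $s$.
\end{proof}

Let $\eta=2^{-c_1L}$ for a large constant $c_1$. Let $k=O(sL)$ be a power of two with $k\ge30\ln(|\mathcal Y|/\eta)$. By Fact~\ref{f:gamma} and $\disc(k)\le\lceil k/s\rceil D$, there is a number $\gamma$ with $D\le\gamma\le DL^{O(1)}$ that bounds $\|\ell_t\|_2$ in Lemma~\ref{lm:online} for every sequence of at most $k$ rows from $Q$.

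\begin{lemma}\label{lm:predict}
From $m\le k$ queries $q_1,\dots,q_m\in Q$ one can compute a matrix $V$ with columns of norm at most $1$, and for every $q\in Q$ a representation
\[
q=\ell_qV+r_q,\qquad\|\ell_q\|_2\le\gamma,\qquad\|r_q\|_\infty\le\gamma.
\]
If the queries are independent samples from a distribution $w$, then with probability at least $1-\eta$,
\begin{equation}\label{eq:resid}
\E_{q\sim w}\,r_q(p)^2=O(\gamma^2L/m)\qquad\text{for all }p\in X.
\end{equation}
\end{lemma}
\begin{proof}
Run the algorithm of Lemma~\ref{lm:online} on $q_1,\dots,q_m$, and let $V=V_m$. For $q\in Q$ and $t\le m$, consider what it would do on the sequence $q_1,\dots,q_{t-1},q$. It would append some rows $V'$ to $V_{t-1}$ and write $q=\ell^t_qV_{t-1}+r^t_q$, where $r_q^t$ is the contribution of $V'$. Here $\|\ell^t_q\|_2\le\gamma$, and $|r^t_q(p)|$ is at most $\gamma$ times the norm of column $p$ of $V'$.

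For $q=q_t$, the rows $V'$ are those actually appended. So for fixed $p$, the variables $Y_t=r^t_{q_t}(p)^2/\gamma^2$ lie in $[0,1]$ and satisfy $\sum_tY_t\le1$. Let
\[
m_t=\E[Y_t\mid q_1,\dots,q_{t-1}]=\E_{q\sim w}\,r^t_q(p)^2/\gamma^2.
\]
Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\E\exp\big(\sum_t(m_t/2-Y_t)\big)\le1$. By Markov's inequality and a union bound, $\sum_tm_t\le2+2\ln(|X|/\eta)$ for all $p$, with probability $1-\eta$. Let $\ell_q$ and $r_q$ be the averages over $t$ of $\ell^t_q$ (padded with zeros) and $r^t_q$. The claims follow by convexity.
\end{proof}

\paragraph{The mechanism.} Let $J=O(L)$ be an odd integer with $J\ge3$ and $J>4\ln|Q|$. For large constants $c_2$ and $c_3$, set
\[
\eps_1=\frac{\eps}{c_2L^2},\qquad\xi=\frac{\eps_1}{c_3\gamma L},\qquad E=\frac J\xi.
\]
Then $2E_0\le E\le\eps^{-1}DL^{O(1)}$. To \emph{measure} a matrix $V$ means to release $z=Vx+\text{noise}$ by the $(\eps_1,\eta)$-private Gaussian mechanism, with fresh noise. Define
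\[
u(a)=\min\{1,\max\{0,|a|/E-1\}\}.
\]
The mechanism computes synopses $y_1,\dots,y_J$ and answers $q$ with the median of $qy_1,\dots,qy_J$. In round $t$, let $\phi_q(a)=\sum_{t'<t}u(a-qy_{t'})$, which is a $\xi$-Lipschitz function of $a$. For a vector $a\in\R^Q$, let $w_a$ be the distribution on $Q$ proportional to $e^{\phi_q(a_q)}$. The round has two parts.

\begin{enumerate}
\item For $m=1,2,4,\dots,k$, perform the following \emph{stage}. Apply Lemma~\ref{lm:predict} to the sample of the previous stage; for $m=1$, take $V$ empty and $r_q=q$. Measure $V$, obtaining $z$, and put $a_q=\ell_qz+r_qx$. Release $m$ independent samples from $w_a$. The vector $a$ is not released.
\item Factor the matrix of the last $k$ samples as $WV$, with row norms of $W$ at most $\gamma$ and column norms of $V$ at most $1$. Measure $V$, obtaining $z$. Let $y_t\in\mathcal Y$ minimize $\|WVy_t-Wz\|_\infty$.
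\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Fix the input $x$. In each measurement, the relevant vectors $\ell_q$, or the rows of $W$, are fixed before the noise is drawn. So with probability $1-\eta$, all resulting estimates are within $O(\gamma L/\eps_1)\le1/(2\xi)$ of the true answers. Call a history \emph{good} if this holds for all its measurements, and~\eqref{eq:resid} holds for each of its samples with respect to the distribution from which that sample was drawn. There are $O(L^2)$ releases, so all histories are good with probability $1-O(L^2\eta)$.

In a given round, let $w^*$ be the distribution $w_a$ for the true answers $a_q=qx$. In a good history, each distribution sampled in that round lies between $w^*/e$ and $ew^*$. So consecutive stages use distributions within a factor $e^2$ of each other. By~\eqref{eq:resid}, or trivially for $m=1$, each stage satisfies
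\begin{equation}\label{eq:var}
m\,\E_{q\sim w_a}r_q(p)^2=O(\gamma^2L)\qquad\text{for all }p\in X.
\end{equation}

\textbf{Privacy.} Consider the sampling in one stage, after a good history, and let $x'$ differ from $x$ by one record at $p$. Let $a'$ be the vector computed from the same $z$ and from $x'$. Put $g(q)=\phi_q(a_q)-\phi_q(a'_q)$, so that $|g(q)|\le\xi|r_q(p)|\le\xi\gamma\le1$. With expectations under $w_a$, and using $e^{-g}\le1-g+g^2$,
\[
\ln\frac{w_a(q)}{w_{a'}(q)}=g(q)+\ln\E e^{-g}\le g(q)-\E g+\E g^2.
\]
By~\eqref{eq:var}, $m\E g^2=O(\xi^2\gamma^2L)$. By Bernstein's inequality, the log-likelihood ratio of the $m$ samples is at most $O(\xi\gamma L)\le\eps_1$ with probability $1-\eta$. So after a good history every release satisfies $\preceq_{\eps_1,\eta}$. Lemma~\ref{lm:comp} gives $(\eps,\delta)$-privacy when $c_1$ and $c_2$ are large.

\textbf{Utility.} In a good history, the estimates $Wz$ are within $1/(2\xi)\le E/4$ of the truth. By Lemma~\ref{lm:synopses}, $y_t$ then has error at most $E_0+E/2\le E$ on each of the last $k$ samples.

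Consider a synopsis whose error exceeds $E$ on a set of queries of $w^*$-measure above $1/10$. That set has $w_a$-measure above $1/30$, so the $k$ samples all miss it with probability at most $e^{-k/30}\le\eta/|\mathcal Y|$. Hence, with probability $1-O(L^2\eta)\ge1-\beta$, in every round the error of $y_t$ exceeds $E$ only on a set of $w^*$-measure at most $1/10$.

The sum $\sum_qe^{\phi_q(qx)}$ starts at $|Q|$. In each round it grows by a factor $\E_{q\sim w^*}e^{u(qx-qy_t)}\le1+(e-1)/10<e^{1/5}$. So every $q$ satisfies
\[
\sum_{t=1}^Ju(qx-qy_t)\le\ln|Q|+J/5<J/2.
\]
Thus most of the values $qy_t$ are within $2E$ of $qx$, and so is their median.
\end{proof}

\begin{theorem}[\textbf{Optimal range counting}]\label{thm:main}
For every semialgebraic family $\range$ and every universe $P\subset\R^d$ of size $N$, there is an $(\eps,\delta)$-private mechanism whose worst-case error on databases of size at most $n$ is, with probability at least $1-\beta$, at most
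\[
\frac{\disc(\lceil\eps n\rceil)+\log^*N}{\eps}\cdot\Big(\log\frac n{\beta\delta}\Big)^{O(1)}.
\]
\end{theorem}
\begin{proof}
Compute $\rho$ by Corollary~\ref{cor:round} and replace each record $p$ by $\rho(p)$. For fixed $\rho$, this maps neighboring databases to neighboring databases. With high probability it changes every range count by at most $K$. Now apply Theorem~\ref{thm:small} with $X=\rho(P)$. Use parameters $\eps/2$, $\delta/2$ and $\beta/2$ in both steps.
\end{proof}

\section{Extensions}\label{sect:ext}

When only one object has to be selected, the discrepancy term disappears.

\begin{cor}\label{cor:opt}
Each of the following can be found $(\eps,\delta)$-privately, with probability $1-\beta$, up to an additive loss of $\eps^{-1}L^{O(1)}\log^*N$ in the objective:
\begin{enumerate}
\item a range $R\in\range$ that maximizes $x(R)$;
\item a point $o\in\R^d$ that maximizes the Tukey depth $\min_{R\ni o}x(R)$, where $R$ runs over closed halfspaces.
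\end{enumerate}
\end{cor}
\begin{proof}
Round the database onto $X=\rho(P)$, using the family of closed halfspaces for the second task. Both objectives change by at most $K$, and both have sensitivity $1$. It suffices to find $n^{O(1)}$ candidates that represent all possible outputs on $X$, and to apply the exponential mechanism.

For the first task, take one range for each trace on $X$. For the second, the depth of $o$ is the least number of records in a set $S\subseteq X$ such that $o$ is outside the convex hull of $X\setminus S$. By Carath\'eodory's theorem, this depends on $o$ only through which convex hulls of at most $d+1$ points of $X$ contain it. By Fact~\ref{f:traces} there are $n^{O(1)}$ possibilities.
\end{proof}

The first task includes empirical risk minimization for any semialgebraic class of classifiers, with no realizability assumption: the records are labeled examples, and a range is the set of examples that a classifier gets right. It also includes satisfying as many as possible of a system of linear inequalities. For the Tukey median, the algorithms of~\cite{BMNS19} and~\cite{NTY25} lose, respectively, a term exponential in $\log^*N$ and a term polynomial in $n$. Their dependence on $d$ is polynomial, which we do not claim for ours.

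The proofs use semialgebraicity only through closure under first-order definitions and Facts~\ref{f:traces}--\ref{f:vc}. These hold for families definable in any o-minimal expansion of the real field (see~\cite{CGS20}). So the results also cover, for example, ranges defined with the exponential function.

Some geometric structure is necessary. The upper bound of~\cite{MN12} needs only a polynomial shatter function, but Theorem~\ref{thm:main} fails in that generality. Stemmer and Tsfadia~\cite{ST26} construct classes $\mathcal H$ of VC-dimension two for which $(1,n^{-1.1})$-private PAC learning needs $n=\Omega(\log\log\log|\mathcal H|)$ examples. After merging indistinguishable points, the domain has size $N=|\mathcal H|^{\Theta(1)}$. Counting the positive and the negative examples in every concept with error $o(n)$ yields a learner. So error $(\sqrt n+\log^*N)\polylog(n/\delta)$ is impossible for these range spaces.

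\section{Concluding Remarks}

For geometric ranges in fixed dimension, the error of private counting is the sum of two separate costs: the discrepancy of as many points as there are records, and the cost of finding an interior point on a line. The rounding theorem is what separates them.

Several questions remain open. Our polylogarithmic factors are large and depend on the family, and it would be valuable to have efficient algorithms with polynomial dependence on the dimension. For semialgebraic families that do not express thresholds, such as lines in the plane, we have not shown that the $\log^*N$ term can be removed. For abstract range spaces of bounded VC-dimension, the right dependence on $N$ is still unknown.

\end{document}
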